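\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\clip}{clip}
\numberwithin{equation}{section}

\title[Slow systems in every dimension]{A light dynamical system of dimension $n$ is slow in $\R^{2n+1}$ if and only if its finite orbits are attracting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gangloff and Oprocha showed that a zero-dimensional dynamical system embeds in the real line with vanishing derivative exactly when its finite orbits are attracting. We prove the same criterion, with target $\R^{2n+1}$, for every system of dimension at most $n$ whose map has totally disconnected fibres, and in particular for every homeomorphism. The dimension $2n+1$ is optimal and the hypothesis on the fibres cannot be dropped. We also determine which continuous maps of arbitrary compact metrizable spaces have vanishing derivative in some compatible metric. Attraction of the finite orbits suffices in finite dimension, but not in infinite dimension.
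\end{abstract}

\maketitle

\section{Introduction}

By a dynamical system $(X,f)$ we mean a continuous self-map of a nonempty compact metrizable space. It \emph{embeds in $\R^m$ with vanishing derivative} if there are a topological embedding $\psi\colon X\to\R^m$ and a differentiable map $g\colon\R^m\to\R^m$ such that $g\circ\psi=\psi\circ f$ and $Dg=0$ on $\psi(X)$. The intrinsic counterpart of such an embedding is a \emph{slow metric}: a compatible metric $d$ such that, for every $x\in X$,
\[
d(fx,fy)=o(d(x,y))\qquad\text{as }y\to x .
\]
We study the following problem.

\begin{question}
Which dynamical systems admit a slow metric, and which embed in a Euclidean space with vanishing derivative?
\end{question}

The subject goes back to the work of Edrei \cite{Edrei} and Williams \cite{Wil} on maps that do not increase small distances. Ciesielski and Jasinski \cite{CJ1} embedded the dyadic odometer in $\R$ with vanishing derivative. Boro\'nski, Kupka and Oprocha did the same for all odometers \cite{BKO1}, and then for all minimal Cantor systems \cite{BKO2}. The strongest result known to us is that of Gangloff and Oprocha \cite[Theorems 1.2 and 1.3]{GO}: a zero-dimensional system embeds in $\R$ with vanishing derivative if and only if its finite orbits are attracting.

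These constructions rely on clopen partitions. For connected spaces the known results point the other way. A pointwise contraction of a compact, rectifiably path connected space has a fixed point \cite{CJ2}. Ciesielski and Jasinski \cite{CJ3} asked whether compactness together with connectedness, or with path connectedness, already forces a periodic point.

We show that the criterion of \cite{GO} holds in every finite dimension. A map is \emph{light} if its fibres are totally disconnected, and $\dim$ denotes covering dimension.

\begin{theorem}\label{thm:main}
Let $\dim X\le n<\infty$ and let $f\colon X\to X$ be continuous and light. Then $(X,f)$ embeds in $\R^{2n+1}$ with vanishing derivative if and only if all its finite orbits are attracting.
\end{theorem}

Every map of a zero-dimensional space is light, so the case $n=0$ is the theorem of \cite{GO}. Taking $n=1$ and an irrational rotation, we answer the question of Ciesielski and Jasinski in the negative.

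\begin{cor}
There are a Jordan curve $Z\subset\R^3$ and a differentiable map $g\colon\R^3\to\R^3$ such that $Dg=0$ on $Z$ and $g|_Z$ is a homeomorphism of $Z$ without periodic points.
\end{cor}

For the intrinsic problem no hypothesis on $X$ or $f$ is needed. Recall from \cite{CJ1} that $f$ is \emph{locally radially shrinking} for a metric $d$ if
\begin{itemize}
\item[(LRS)] each $x$ has a neighborhood in which $d(fx,fy)<d(x,y)$ for all $y\ne x$.
\end{itemize}
Call $(X,f)$ \emph{exhaustible} if $X$ is the union of an increasing sequence of closed sets, none of which contains an infinite minimal set.

\begin{theorem}\label{thm:metric}
For every dynamical system $(X,f)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $(X,f)$ admits a slow metric;
\item $f$ satisfies (LRS) for some compatible metric;
\item all finite orbits are attracting and $(X,f)$ is exhaustible.
\end{enumerate}
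If $\dim X<\infty$, exhaustibility may be omitted from (iii).
\end{theorem}

Both theorems are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
There are systems without periodic points of each of the following kinds:
\begin{enumerate}[(a)]
\item for every $n$, a homeomorphism of an $n$-dimensional compact space that does not embed in $\R^{2n}$;
\item a one-dimensional system that embeds in no $\R^m$ with vanishing derivative;
\item an isometry of a compact space that satisfies (LRS) for no compatible metric.
\end{enumerate}
\end{theorem}

We do not determine exactly which maps that are not light embed in a Euclidean space.

Several ideas in the proofs are borrowed. Markers are used in \cite{GO}, and we replace Krieger's markers by those of Gutman \cite{Gut}. Generating the continuous functions from one light map to $\R^n$ goes back to Kat\v etov \cite{Kat}. The embedding is a limit of ever finer perturbations, as in Nash \cite{Nash}, and each perturbation is built on a colored lattice, as in Assouad \cite{As}. The systems used for (c), and the inductive scheme for analysing them, are due to Dranishnikov and Levin \cite{DL}.

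Section~\ref{sec:exh} treats exhaustions and the necessity of our conditions. Section~\ref{sec:ladders} introduces ladders, the basic tool, and proves Theorem~\ref{thm:metric}. Section~\ref{sec:models} constructs piecewise affine ladders, Section~\ref{sec:embed} proves Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Attracting orbits and exhaustions}\label{sec:exh}

\begin{notation}
We fix a compatible metric $\rho$ on $X$. All Euclidean spaces carry the maximum norm $|\cdot|$. When a pair $(x,y)$ is understood, we write $\Delta h=h(x)-h(y)$. Orbits are forward orbits, and $I(A)=\bigcap_{i\ge0}f^{-i}(A)$.
\end{notation}

A closed set contains an orbit if and only if it contains a minimal set. If it does not, then by compactness the orbit segments it contains have bounded length.

\subsection{Attracting orbits}

\begin{definition}
A finite orbit $O$ is \textbf{attracting} if it has a closed neighborhood $U$ with $f(U)\subset U$ and $\bigcap_i f^i(U)=O$. Following \cite{GO}, a system is \textbf{purely attracting} if all its finite orbits are attracting.
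\end{definition}

The \emph{basin} $\bigcup_i f^{-i}(\Int U)$ consists of the points whose orbits converge to $O$. It is open and meets no minimal set other than $O$. If $V\subset U$ is a closed neighborhood of $O$, then $f^i(U)\subset V$ for all large $i$. Hence $I(V)$ is the intersection of finitely many sets $f^{-i}(V)$, and so it is a closed neighborhood of $O$ mapped into itself. It is clopen if $V$ is, so our definition agrees with that of \cite{GO}.

\begin{lemma}\label{lem:nec}
If $f$ satisfies (LRS) for a compatible metric $d$, then $(X,f)$ is purely attracting and exhaustible. Moreover, $X$ is a countable union of sets on which $f$ is Lipschitz.
\end{lemma}

\begin{proof}
Let $O$ be a finite orbit and let $U$ be its closed $r$-neighborhood. For small $r$ we have $d(fy,O)<d(y,O)$ on $U\setminus O$. So $f(U)\subset U$, and $K=\bigcap_i f^i(U)$ satisfies $f(K)=K$. Considering a preimage in $K$ of a point of $K$ farthest from $O$ gives $K=O$.

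The sets
\[
X_j=\{x:\ d(fx,fy)\le d(x,y)\text{ whenever }d(x,y)<1/j\}
\]
are closed, increase and cover $X$, and $f$ is Lipschitz on each of them. Let $M\subset X_j$ be minimal. Then $f|_M$ is a nonexpanding surjection for the metric $\min(d,1/j)$. A nonexpanding surjection of a compact metric space is an isometry. By (LRS), all points of $M$ are then isolated in $M$, so $M$ is finite.
\end{proof}

\begin{lemma}\label{lem:nbhd}
In a purely attracting system, a closed set $A$ containing no infinite minimal set has a closed neighborhood $A'$ which contains only finitely many minimal sets, all of them finite.
\end{lemma}

\begin{proof}
The orbit closure of any point of $I(A)$ contains a finite orbit, so the compact set $I(A)$ is covered by finitely many basins. As $A'$ decreases to $A$, the compact sets $I(A')$ decrease to $I(A)$. Hence the same basins cover $I(A')$ when $A'$ is small.
\end{proof}

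\subsection{Finite-dimensional systems}

We use the following theorem of Gutman \cite[Theorem 6.1]{Gut}. If $T$ is a homeomorphism without periodic points of a finite-dimensional compact metric space, then for every $N$ some open set $V$ meets every orbit and satisfies $V\cap T^{-i}(V)=\emptyset$ for $0<i<N$.

\begin{lemma}\label{lem:exh}
Every purely attracting system with $\dim X<\infty$ is exhaustible.
\end{lemma}

\begin{proof}
\textbf{(1) Reduction.} Let $X^*$ be the closure of the union of the infinite minimal sets, which we may assume nonempty. Then $f(X^*)=X^*$. Since $X^*$ misses the basins, it contains no periodic point. Call a relatively open subset of $X^*$ \emph{sweeping} if it meets every orbit in $X^*$. It suffices to find sweeping sets $U_1\supset U_2\supset\cdots$ with empty intersection, because we can then take
\[
X_j=(X^*\setminus U_j)\cup\{x:\rho(x,X^*)\ge1/j\}.
\]
From now on we work inside $X^*$.

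\textbf{(2) Markers.} For every $N$ there is a sweeping set $V$ with $V\cap f^{-i}(V)=\emptyset$ for $0<i<N$. To see this, consider the inverse limit $\{(x_k)_{k\ge0}:f(x_{k+1})=x_k\}$. It is finite-dimensional, and $f$ induces on it a homeomorphism without periodic points. Let $\hat V$ be given by Gutman's theorem. It is an increasing union of cylinders $\{x_k\in V_k\}$ with $V_k$ open. By compactness, one of these cylinders meets every orbit. The projection to $x_k$ is surjective and equivariant, so $V=V_k$ works.

\textbf{(3) Thinning.} Put $W_0=X^*$ and suppose that $W_{j-1}$ is sweeping. By compactness there are an open set $W'$ with $\overline{W'}\subset W_{j-1}$ and an integer $L$ such that $W'$ contains one of any $L$ consecutive points of an orbit. Take $V$ from (2) with $N=jL$, and put
\[
W_j=W'\cap\bigcup_{0\le i<L}f^{-i}(V).
\]
Every orbit visits $V$ at some time $t\ge L$, and it visits $W'$ at a time in $(t-L,t]$. So $W_j$ is sweeping. Moreover, every orbit visits $W_j$ with upper density at most $1/j$.

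The set $K=\bigcap_jW_j$ is therefore compact and is visited with density zero. Each $W_j$ is visited with bounded gaps, so the sets $U_j=W_j\setminus K$ are sweeping. Their intersection is empty.
\end{proof}

\begin{remark}
An infinite minimal system of any dimension is exhaustible: fix $x_0$ and take $X_j=\{x_0\}\cup\{x:\rho(x,x_0)\ge1/j\}$. By Theorem~\ref{thm:metric}, every minimal system thus has a slow metric.
\end{remark}

\section{Ladders and slow metrics}\label{sec:ladders}

In Sections~\ref{sec:ladders}--\ref{sec:embed} the system is purely attracting and exhaustible.

\begin{notation}
Fix an exhaustion $X_1\subset X_2\subset\cdots$ by nonempty closed sets. Let $X_j'$ be a neighborhood of $X_j$ given by Lemma~\ref{lem:nbhd}, and let $P_j$ be the finite union of the minimal sets contained in $X_j'$. Choose a decreasing sequence $0<\delta_j\le1/j$ such that $X_j'$ contains the $3\delta_j$-neighborhood of $X_j$ and distinct points of $P_j$ are more than $8\delta_j$ apart.
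\end{notation}

\subsection{Traps and tubes}

Fix $j$. A \textbf{trap} for $P_j$ consists of:
\begin{itemize}
\item closed neighborhoods $B_p$ of the points $p\in P_j$, of diameter at most $\delta_j$, with $f(B_p)\subset B_{f(p)}$;
\item an open neighborhood $B^-$ of $P_j$ whose closure lies in the interior of $B=\bigcup_pB_p$.
\end{itemize}
The sets $I(V)$ of Section~\ref{sec:exh} provide traps with arbitrarily small $B_p$. With a trap we associate the closed set
\[
Y=X_j'\setminus B^-.
\]
It contains no orbit, so for some $L$ it does not contain $L+1$ consecutive points of any orbit.

Choose a finite $\delta_j$-dense set $\{z_\alpha\}$ in $X_j$. Let $D_\alpha$ be the closed ball of radius $2\delta_j$ about $z_\alpha$, and let $D_\alpha^+$ be the open ball of radius $3\delta_j$. Each $D_\alpha^+$ lies in $X_j'$ and meets at most one $B_p$.

\begin{definition}
Let $A\subset X$. A continuous map $\phi\colon X\to\R^k$ is \textbf{$A$-invariant} if $\phi\circ f=\phi$ on $A$. A \textbf{tube} around $\phi$ is a set
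\[
\Omega=\{(x,v)\in X\times\R^k:|v-\phi(x)|\le\theta\},\qquad\theta>0.
\]
A point $(x,v)$ lies \emph{over} $A$ if $x\in A$. If $F$ is defined on $\Omega$ and the graph of $\phi'$ lies in $\Omega$, we write $F[\phi'](x)=F(x,\phi'(x))$.
\end{definition}

The extra variable $v$ is needed only for Theorem~\ref{thm:main}. In the proof of Theorem~\ref{thm:metric} we take $k=0$, so that $\Omega=X$.

\subsection{Ladders}

Let $\Omega$ be a tube around a $Y$-invariant map $\phi$. If $(x,v)\in\Omega$ lies over $Y$, then $(fx,v)\in\Omega$. Suppose we are given:
\begin{itemize}
\item continuous \emph{cutoffs} $\chi_\alpha\colon\Omega\to[0,1]$, equal to $1$ over $D_\alpha\setminus\Int B$ and to $0$ over the disjoint closed set $(X\setminus D_\alpha^+)\cup\overline{B^-}$;
\item a continuous vector-valued map $F^0$ on $\Omega$ that is constant over each $B_p$.
\end{itemize}
Put $C=2\max|F^0|$ and $\clip(t,s)=\max(-s,\min(t,s))$.

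Let $h\colon\Omega\to\R$ be continuous and constant over each $B_p$. If $D_\alpha^+$ meets $B_p$, let $c_\alpha(h)$ be the value of $h$ over $B_{f(p)}$. If $D_\alpha^+$ misses $B$, let $c_\alpha(h)=0$. Define
\begin{equation}\label{eq:T}
T_\alpha h(x,v)=\clip\bigl(h(fx,v)-c_\alpha(h),\ C\chi_\alpha(x,v)\bigr)\qquad(x\in Y),
\end{equation}
and $T_\alpha h=0$ elsewhere. Since $\chi_\alpha$ is nonzero only over $D_\alpha^+\cap Y$, the function $T_\alpha h$ is continuous. By the choice of $c_\alpha(h)$ it vanishes over $B$.

Let $F^{i+1}$ be the vector of all functions $T_\alpha h$, where $h$ runs over the components of $F^i$. For $i\ge1$ the constants $c_\alpha$ of these components vanish. By induction, $F^i(x,v)\neq0$ then implies $x,fx,\dots,f^{i-1}x\in Y$. Hence $F^{L+1}=0$. We call $F=(F^0,\dots,F^L)$ the \textbf{ladder} generated by $F^0$, and we write
\[
\|u\|_\Lambda=\max_{0\le i\le L}\Lambda^i|u^i|\qquad(\Lambda\ge1)
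\]
for vectors $u=(u^0,\dots,u^L)$ of its target space.

\begin{lemma}\label{lem:ladder}
Let the graph of $\phi'$ lie in $\Omega$, and put $H=F[\phi']$. Suppose that $x\in X_j$, that $\rho(x,y)\le\delta_j$, and that $\phi'\circ f=\phi'$ on $\{x,y\}\cap Y$. Then, for every $\Lambda\ge1$,
\[
\|\Delta(H\circ f)\|_\Lambda\le\Lambda^{-1}\|\Delta H\|_\Lambda .
\]
\end{lemma}

\begin{proof}
Both points lie in some $D_\alpha$. Let $h$ be a component of $F^i$ and let $z\in\{x,y\}$. We claim that
\[
(T_\alpha h)[\phi'](z)=h[\phi'](fz)-c_\alpha(h).
\]
If $z\in B$, both sides vanish. Otherwise $z\in Y$, so $\phi'(fz)=\phi'(z)$. Also $\chi_\alpha=1$ over $z$, and $|h-c_\alpha(h)|\le C$. The claim then follows from \eqref{eq:T}.

Subtracting the two identities gives $|\Delta(H^i\circ f)|\le|\Delta H^{i+1}|$ for $0\le i\le L$, where $H^{L+1}=0$. This implies the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:metric}}

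The implication (i)$\Rightarrow$(ii) is clear. Lemma~\ref{lem:nec} gives (ii)$\Rightarrow$(iii), and Lemma~\ref{lem:exh} gives the last assertion. Assume (iii).

Let $\mathcal C$ be the set of continuous real functions on $X$ that are constant near each periodic point. The basins are open and disjoint, so there are only countably many periodic points. Any continuous $h$ is approximated by functions $\gamma\circ h\in\mathcal C$: take for $\gamma$ a Cantor staircase close to the identity whose Cantor sets avoid the values of $h$ at periodic points. Thus $\mathcal C$ is dense, and in particular it contains cutoffs. With such cutoffs and $k=0$, the operations \eqref{eq:T} preserve $\mathcal C$.

We construct ladders $H_j$ with components in $\mathcal C$ by induction. Let $H_j^0$ consist of the components of $H_{j-1}$ (none if $j=1$) and finitely many further functions of $\mathcal C$, chosen so that $\Delta H_j^0\ne0$ whenever $\rho(x,y)\ge\delta_{j+1}$. Take a trap for $P_j$ so small that $H_j^0$ is constant on each $B_p$, and let $H_j$ be the ladder generated by $H_j^0$. Put
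\[
d_j(x,y)=\|\Delta H_j\|_{j^j},\qquad e_j=s_j\,d_j^{1/j},\qquad d=\sup_je_j .
\]
Here $s_j>0$ is so small that $e_j\le1/j$ and, for $j\ge2$,
\begin{equation}\label{eq:sj}
\max e_j\le e_{j-1}(x,y)/j\qquad\text{whenever }\rho(x,y)\ge\delta_j .
\end{equation}
Then $d$ is a continuous metric, and so it is compatible.

Let $x\in X_r$ and $\rho(x,y)\le\delta_r$. For $j\ge r$ we have $e_j(fx,fy)\le d(x,y)/j$. This follows from Lemma~\ref{lem:ladder} if $\rho(x,y)\le\delta_j$, and from \eqref{eq:sj} otherwise. For $j<r$, the components of $H_j$ are among those of $H_r$. Hence, as $y\to x$,
\[
d_j(fx,fy)=O(d_r(fx,fy))=O(d_r(x,y)),
\]
and so $e_j(fx,fy)=O(e_r(x,y)^{r/j})=o(d(x,y))$. Thus $d(fx,fy)\le d(x,y)/r$ for $y$ near $x$. Since $x\in X_r$ for all large $r$, the metric $d$ is slow. \qed

\section{Piecewise affine models}\label{sec:models}

From now until the end of Section~\ref{sec:embed}, $\dim X\le n$ and $f$ is light. We build ladders whose images lie in finitely many $n$-dimensional planes, and stay in those planes under small perturbations.

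\subsection{Formulas}

\begin{definition}
A \textbf{formula} over $\phi\colon X\to\R^n$ is a map $F\colon\Omega\to\R^N$ on a tube around $\phi$ with the following property. Every point of $\Omega$ has a relative neighborhood on which $F(x,v)=A(v)$, for some continuous piecewise affine map $A$ on $\R^n$ with finitely many pieces.
\end{definition}

By compactness, $F(\Omega)$ is a compact subset of a finite union of affine subspaces of dimension at most $n$. Finitely many formulas can be restricted to a common tube, and piecewise affine functions of them are again formulas.

If $F^0$ and the cutoffs are formulas, then so is the ladder they generate. Indeed, over the open set $X\setminus Y$ we have $T_\alpha h=0$. Near a point over $Y$, write $h(fx,v)=A(v)$ for $x\in Y$, and $\chi_\alpha(x,v)=A'(v)$. Then $T_\alpha h=\clip(A(v)-c_\alpha(h),CA'(v))$ near that point, since both sides vanish when $x\notin Y$.

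We use two classical facts about a compact metric space $Q$. If $Q$ is a countable union of closed sets of dimension at most $n$, then $\dim Q\le n$ \cite{Eng}. If $\dim Q\le n$, then $Q$ admits a light map to $\R^n$ (Hurewicz \cite{Hur}). Recall also that a composition of light maps is light, and that totally disconnected compact sets are zero-dimensional.

\begin{lemma}\label{lem:dense}
Let $Y\subset X$ be closed and contain no orbit. There is a $Y$-invariant map $\phi\colon X\to\R^n$ with the following property. For every closed $Y'\subset Y$, each $Y'$-invariant real function is a uniform limit of $Y'$-invariant functions $F[\phi]$, with $F$ a formula over $\phi$.
\end{lemma}

\begin{proof}
\textbf{(1) Quotients.} The \emph{exit point} of $x$ is the first point of its orbit outside $Y$. Identify points with the same exit point. Exit times are bounded, so this relation is a finite union of closed sets
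\[
\{(x,y):\ x,\dots,f^{a-1}x\in Y,\ \ y,\dots,f^{b-1}y\in Y,\ \ f^ax=f^by\}.
\]
The quotient $q\colon X\to Q$ is therefore compact and metrizable, and the $Y$-invariant maps are those that factor through $q$.

Let $S$ be a closed set containing the exit points of all its points. Then $q(S)=q(S\setminus Y)$, the set $S\setminus Y$ is $\sigma$-compact, and $q$ is injective on it. Hence
\begin{equation}\label{eq:dim}
\dim q(S)\le\dim S .
\end{equation}
The same applies to the quotient $q'\colon X\to Q'$ defined by $Y'$.

\textbf{(2) The map $\phi$.} By \eqref{eq:dim}, $\dim Q\le n$. Each fibre of $q$ lies in a finite union of zero-dimensional compact sets $f^{-i}(z)$, so $q$ is light. Let $\phi$ be the composition of $q$ with a light map $Q\to\R^n$. Then $\phi$ is light and $Y$-invariant. Write $\phi=\bar\phi\circ q'$. Applying \eqref{eq:dim} to $q'$ and to the fibres of $\phi$ shows that $\bar\phi$ is light.

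\textbf{(3) Density.} The continuous functions on $Q'$ whose pullbacks have the form $F[\phi]$ form a vector lattice containing the constants. By the lattice version of the Stone--Weierstrass theorem, it suffices to separate two points $a\ne b$ of $Q'$.

If $\bar\phi(a)\ne\bar\phi(b)$, use a coordinate of $\bar\phi$. Otherwise the two points lie in a common zero-dimensional fibre. So there is an open set $O$ containing $a$ but not $b$ whose boundary misses this fibre. Choose a piecewise affine function $A$ equal to $1$ at $\bar\phi(a)$ and to $0$ near the compact set $\bar\phi(\partial O)$. Then $F(x,v)=\mathbf 1_O(q'x)A(v)$ is a formula on a thin tube, and it separates $a$ from $b$.
\end{proof}

\subsection{Passing from one model to the next}

\begin{definition}
A \textbf{$j$-model} consists of the set $Y_j$ associated with a trap for $P_j$, a $Y_j$-invariant map $\phi_j\colon X\to\R^n$, and a ladder $F_j\colon\Omega_j\to\R^{N_j}$ for this trap that is a formula over $\phi_j$ and satisfies
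\begin{equation}\label{eq:sep}
F_j(x,v)=F_j(y,w)\ \Longrightarrow\ \rho(x,y)<\delta_{j+1}.
\end{equation}
We put $K_j=F_j(\Omega_j)$, and we fix $M_j$ such that $K_j$ lies in a union of $M_j$ affine subspaces of dimension at most $n$.
\end{definition}

\begin{lemma}\label{lem:lift}
There is a $1$-model. Given a $j$-model and $\varepsilon>0$, there are a $(j+1)$-model, a coordinate projection $\pi\colon\R^{N_{j+1}}\to\R^{N_j}$ and a $(Y_j\cap X'_{j+1})$-invariant map $\phi'$ with graph in $\Omega_j$ such that
\[
|\phi'-\phi_j|\le\varepsilon,\qquad \pi\circ F_{j+1}[\phi_{j+1}]=F_j[\phi'],\qquad \pi(K_{j+1})\subset K_j .
\]
\end{lemma}

\begin{proof}
The first assertion follows from the argument below with $j=0$, $Y_0=\emptyset$, $\phi_0=0$ and $F_0=0$. We may assume that $\varepsilon$ is smaller than $1/2$ and than the radius of $\Omega_j$.

\textbf{(1) Choice of the trap.} Choose a continuous $h\colon X\to\R^k$ with $|\Delta h|\ge1$ whenever $\rho(x,y)\ge\delta_{j+2}$, and put $h^*=(\phi_j,h)$. There are $0<\varepsilon'<\varepsilon/2$ and a piecewise affine self-map $\gamma$ of $\R^{n+k}$ such that $\gamma$ acts coordinatewise, moves points by at most $\varepsilon/2$, and equals $h^*(p)$ on the closed $2\varepsilon'$-ball about $h^*(p)$ for each $p\in P_{j+1}$. Take a trap for $P_{j+1}$ so small that, for every $p\in P_{j+1}$:
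\begin{enumerate}[(i)]
\item $|h^*-h^*(p)|\le\varepsilon'$ on $B_p$;
\item $F_j(x,\phi_j(p))$ is defined and independent of $x\in B_p$;
\item $B_p$ meets $Y_j$ only if $p\in Y_j$.
\end{enumerate}
This determines $Y_{j+1}$, and Lemma~\ref{lem:dense} provides $\phi_{j+1}$.

\textbf{(2) The new ladder.} By Lemma~\ref{lem:dense} there is a formula $G^*$ over $\phi_{j+1}$ such that $|G^*[\phi_{j+1}]-h^*|<\varepsilon'$ and the first $n$ components of $G^*[\phi_{j+1}]$ are $(Y_j\cap Y_{j+1})$-invariant. The same lemma gives formulas approximating Urysohn functions, and composing these with a piecewise affine function gives cutoffs on a thin tube. Choose the tube $\Omega_{j+1}$ so thin that the cutoffs are available and $|G^*(x,v)-h^*(x)|\le\varepsilon'$ on it.

Write $\gamma\circ G^*=(G,G')$, with $G$ taking values in $\R^n$. Then $(G,G')(x,v)$ is within $\varepsilon$ of $h^*(x)$, and by (i) it equals $h^*(p)$ over $B_p$. Put
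\[
F_{j+1}^0(x,v)=\bigl(F_j(x,G(x,v)),\ G'(x,v)\bigr),\qquad \phi'=G[\phi_{j+1}].
\]
The map $F_{j+1}^0$ is a formula, and by (ii) it is constant over each $B_p$. Let $F_{j+1}$ be the ladder it generates, and let $\pi$ be the projection onto the components $F_j(x,G(x,v))$. The components $G'$ ensure \eqref{eq:sep} for $j+1$. The three displayed relations of the lemma hold by construction.

\textbf{(3) Invariance.} The map $\phi'$ is $(Y_j\cap Y_{j+1})$-invariant because $\gamma$ acts coordinatewise. Any other point $x$ of $Y_j\cap X_{j+1}'$ lies in some $B_p$. Then $p\in Y_j$ by (iii), so $\phi'(x)=\phi_j(p)=\phi_j(fp)=\phi'(fx)$.
\end{proof}

\section{On the embedding problem: proof of Theorem~\ref{thm:main}}\label{sec:embed}

An embedding with vanishing derivative induces a slow metric, so the condition of Theorem~\ref{thm:main} is necessary by Lemma~\ref{lem:nec}. Conversely, let the system be purely attracting. It is exhaustible by Lemma~\ref{lem:exh}, so the two preceding sections apply. Put $m=2n+1$.

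The idea is as follows. General position maps a model into $\R^m$ with a distortion that depends only on the numbers $N_j$ and $M_j$, and not on the weights given to the coordinates. We can therefore choose the parameter $\Lambda$ of Lemma~\ref{lem:ladder} afterwards, large enough to absorb this distortion.

\subsection{General position}

In the next two lemmas, $\Pi\subset\R^N$ is a union of $M$ affine subspaces of dimension at most $n$. The constants do not depend on $\Pi$.

We need the covering estimate \cite[Corollary 5.7]{YC}. A semialgebraic set of dimension at most $d$ in a ball of fixed radius can be covered by $C\varepsilon^{-d}$ balls of radius $\varepsilon\le1$. The constant $C$ depends only on the radius, the ambient dimension, and the number and degrees of the defining polynomials.

\begin{lemma}\label{lem:gp}
For $b\ge1$ and $0<\sigma\le1$ there is $c=c(N,M,b,\sigma)>0$ with the following property. If $\Psi\colon\R^N\to\R^m$ is smooth and $\|D\Psi\|,\|D^2\Psi\|\le b$, then there is a smooth map $\xi$ with $|\xi|,\|D\xi\|,\|D^2\xi\|\le\sigma$ such that
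\[
|(\Psi+\xi)(u)-(\Psi+\xi)(v)|\ge c|u-v|\qquad(u,v\in\Pi,\ |u-v|\le1).
\]
\end{lemma}

\begin{proof}
\textbf{(1) One cube.} Let $Q_z=z+[-2,2]^N$, let $0<\tau\le1$, and let $\Phi$ be smooth with $\|D\Phi\|,\|D^2\Phi\|\le b+1$. We claim that some linear map $T$ with $\|T\|\le\tau$ satisfies
\begin{equation}\label{eq:cube}
|\Phi(u)-\Phi(v)+T(u-v)|\ge\varepsilon|u-v|\qquad(u,v\in\Pi\cap Q_z),
\end{equation}
where $\varepsilon=\varepsilon(\tau)>0$ depends only on $N,M,b$ and $\tau$.

Let $S$ be the set of triples $(u,v,e)$ with $u\ne v$ in $\Pi\cap Q_z$ and $e=(u-v)/|u-v|$. It is semialgebraic, of dimension at most $2n$ and of complexity bounded in terms of $N$ and $M$. So it has an $\varepsilon$-dense subset of size at most $C\varepsilon^{-2n}$. The left side of \eqref{eq:cube}, divided by $|u-v|$, is the norm of
\[
w_T(u,v,e)=\int_0^1D\Phi(v+t(u-v))\,e\,dt+Te ,
\]
and $w_T$ is $(2b+3)$-Lipschitz on $S$.

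Choose the entries of $T$ independently and uniformly in $[-\tau/N,\tau/N]$. One coordinate of $e$ is $\pm1$. Hence, at a given point of $S$, the probability that $|w_T|\le(2b+4)\varepsilon$ is at most $((2b+4)\varepsilon N/\tau)^{2n+1}$. For small $\varepsilon$, the sum of these probabilities over the $\varepsilon$-dense subset is less than $1$. Some $T$ then satisfies $|w_T|\ge\varepsilon$ on all of $S$, which proves the claim.

\textbf{(2) All cubes.} Let $\beta$ be a smooth function equal to $1$ on $Q_0$ and supported in $(-3,3)^N$. Enumerate the $6^N$ classes of $\Z^N$ modulo $6$. For the $k$th class put
\[
\xi_k(u)=\sum_z\beta(u-z)\,T_z(u-z),
\]
where $z$ runs over the class and $T_z$ is given by (1) for $\Phi=\Psi+\xi_1+\dots+\xi_{k-1}$ and $\tau=\tau_k$. The summands have disjoint supports, so $\xi_k$ and its first two derivatives are bounded by $C_N\tau_k$. Choose $\tau_k\le1$ inductively so that
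\[
C_N\tau_k\le2^{-k}\min\bigl(\sigma,\varepsilon(\tau_1)/2,\dots,\varepsilon(\tau_{k-1})/2\bigr).
\]
The terms after $\xi_k$ then have total Lipschitz constant at most $\varepsilon(\tau_k)/2$. Any two points at distance at most $1$ lie in a common cube $Q_z$ with $z\in\Z^N$. So $\xi=\sum_k\xi_k$ and $c=\min_k\varepsilon(\tau_k)/2$ work.
\end{proof}

A \emph{weighted norm} on $\R^N$ is a norm $\|u\|=\max_iw_i|u_i|$ with all $w_i>0$. Derivatives of maps to $\R^m$ are measured using this norm on the source.

\begin{lemma}\label{lem:two}
There is $c_0(N,M)\in(0,1/2]$, and for each $R\ge1$ there is $c_1(N,M,R)>0$, with the following property. Let $\|\cdot\|$ be a weighted norm, let $\eta>0$, and let $\Psi$ be smooth with $\|D\Psi\|\le1$ and $\|D^2\Psi\|\le1/\eta$. Then there is a smooth $\Psi'$ with $|\Psi'-\Psi|\le\eta$, $\|D\Psi'\|\le2$ and $D^2\Psi'$ bounded, such that for $u,v\in\Pi$
\[
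|\Psi'(u)-\Psi'(v)|\ge
\begin{cases}
c_0\|u-v\|&\text{if }\|u-v\|\le\eta,\\
c_1\|u-v\|&\text{if }\|u-v\|\le R\eta .
\end{cases}
\]
\end{lemma}

\begin{proof}
After a diagonal change of variables and a rescaling, we may assume that $\|\cdot\|=|\cdot|$ and $\eta=1$. Lemma~\ref{lem:gp} with $b=1$ and $\sigma=1/2$ gives $\Psi_1=\Psi+\xi$, with a constant that we call $2c_0$ and may assume at most $1$. Apply Lemma~\ref{lem:gp} again, to $u\mapsto R^{-1}\Psi_1(Ru)$ and $R^{-1}\Pi$, with $b=2R$ and $\sigma=c_0/R$. After scaling back, the second perturbation has size and Lipschitz constant at most $c_0$. It yields the second inequality and preserves the first with constant $c_0$.
\end{proof}

\subsection{Steps and their limit}

\begin{definition}
Let $\psi,\psi'\colon X\to\R^m$ be continuous. We say that $\psi\to\psi'$ is a \textbf{$j$-step of size $\eta$} if $|\psi'-\psi|\le\eta$ and every pair $(x,y)$ with $|\Delta\psi|\le20j\eta$ satisfies:
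\begin{itemize}
\item[(S1)] $\rho(x,y)\le1/j$;
\item[(S2)] if $x\in X_j$, then $|\Delta(\psi'\circ f)|\le|\Delta\psi'|/j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:limit}
Suppose that $\psi_l\to\psi_{l+1}$ is a $j_l$-step of size $\eta_l$ for each $l\ge0$, where $\eta_{l+1}\le\eta_l/2$ and $j_l$ is nondecreasing and unbounded. Then $\psi=\lim\psi_l$ is an embedding, and for every $x$ we have $|\Delta(\psi\circ f)|=o(|\Delta\psi|)$ as $y\to x$.
\end{lemma}

\begin{proof}
We have $|\psi-\psi_l|\le2\eta_l$. Let $x\ne y$. By (S1) there is a least $l$ with $|\Delta\psi_l|>20j_l\eta_l$. Then
\[
|\Delta\psi|\ge|\Delta\psi_l|-4\eta_l\ge\tfrac45|\Delta\psi_l|>0,
\]
so $\psi$ is an embedding.

Now fix $x$ and let $y\to x$. Since each $\psi_l$ is continuous, $l\to\infty$. Eventually $x\in X_{j_{l-1}}$, and by the minimality of $l$ we may apply (S2) to the step $\psi_{l-1}\to\psi_l$. Thus
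\[
|\Delta(\psi\circ f)|\le\frac{|\Delta\psi_l|}{j_{l-1}}+4\eta_l\le\frac{6}{5j_{l-1}}|\Delta\psi_l|\le\frac{3}{2j_{l-1}}|\Delta\psi| .\qedhere
\]
\end{proof}

\subsection{Contraction rates}

The models will be chosen one after another by Lemma~\ref{lem:lift}. Once the first $j$ of them are known, we put $\Lambda_0=1$ and
\begin{align*}
a_j&=\min_{i\le j}c_0(N_i,M_i), & R_j&=80j/a_j,\\
b_j&=\min\bigl(a_j,c_1(N_j,M_j,R_j)\bigr), & \Lambda_j&=\max(\Lambda_{j-1},2j/b_j).
\end{align*}
We write $\|\cdot\|_{j,\Lambda}$ for the norm $\|\cdot\|_\Lambda$ on the target $\R^{N_j}$ of the $j$th ladder.

\begin{definition}
A smooth map $\Psi\colon\R^{N_j}\to\R^m$ is \textbf{$j$-regular} for a weighted norm $\|\cdot\|$ if $\|D\Psi\|\le2$, $D^2\Psi$ is bounded, $\Psi$ is injective on $K_j$, and
\begin{equation}\label{eq:reg}
|\Psi(u)-\Psi(v)|\ge a_j\|u-v\|
\end{equation}
for all sufficiently close $u,v\in K_j$.
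\end{definition}

By compactness, \eqref{eq:reg} then holds for all $u,v\in K_j$ with $|\Psi(u)-\Psi(v)|$ sufficiently small.

\begin{lemma}\label{lem:step}
Let $j\le i\le k\le j+1$. Let $\pi\colon\R^{N_k}\to\R^{N_i}$ be the identity if $i=k$, and the projection of Lemma~\ref{lem:lift} otherwise. Let $\Psi$ be $i$-regular for $\|\cdot\|$. Let $H\colon X\to K_k$ be continuous, and suppose that $\pi H(x)=\pi H(y)$ implies $\rho(x,y)<\delta_{j+1}$.

Then the following holds for all sufficiently small $\eta$. Suppose that a weighted norm $\|\cdot\|'$ on $\R^{N_k}$ satisfies:
\begin{enumerate}[(a)]
\item $\|u\|'\ge2\|\pi u\|$ for all $u$;
\item $\|u-v\|'\le\max(4\|\pi u-\pi v\|,\eta)$ for $u,v\in K_k$;
\item $\|\Delta(H\circ f)\|'\le\Lambda_k^{-1}\|\Delta H\|'$ whenever $x\in X_j$ and $\rho(x,y)\le\delta_{j+1}$.
\end{enumerate}
Then there is a map $\Psi'$, $k$-regular for $\|\cdot\|'$, such that $\Psi\pi H\to\Psi'H$ is a $j$-step of size $\eta$.
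\end{lemma}

\begin{proof}
Take $\eta$ so small that:
\begin{itemize}
\item $\|D^2\Psi\|\le1/\eta$;
\item \eqref{eq:reg} holds on $K_i$, with constant $a_i$, whenever its left side is at most $20j\eta$;
\item $|\Delta(\Psi\pi H)|\le20j\eta$ implies $\rho(x,y)<\delta_{j+1}$.
\end{itemize}
The last condition can be met by compactness, and it gives (S1). By (a), Lemma~\ref{lem:two} applies to $\Psi\pi$ and $\|\cdot\|'$. Let $\Psi'$ be the resulting map for $R=R_k$.

Let $u,v\in K_k$. If $|\Psi\pi u-\Psi\pi v|\le20j\eta$, then (b) gives $\|u-v\|'\le80j\eta/a_i\le R_k\eta$, and so $|\Psi'u-\Psi'v|\ge b_k\|u-v\|'$. Otherwise $|\Psi'u-\Psi'v|\ge18\eta$. Hence $\Psi'$ is injective on $K_k$, and it is $k$-regular by the first inequality of Lemma~\ref{lem:two}.

Finally, if $x\in X_j$ and $|\Delta(\Psi\pi H)|\le20j\eta$, then (c) gives
\begin{equation}\label{eq:ratio}
|\Delta(\Psi'H\circ f)|\le\frac{2}{\Lambda_k}\|\Delta H\|'\le\frac{2}{\Lambda_kb_k}|\Delta(\Psi'H)|\le\frac1j|\Delta(\Psi'H)| .
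\end{equation}
This is (S2).
\end{proof}

\subsection{The induction}

We say that a map $X\to\R^m$ is \emph{at stage $j$} if it has the form $\Psi\circ F_j[\phi_j]$, where $\Psi$ is $j$-regular for $s\|\cdot\|_{j,\Lambda_j}$ for some $s>0$.

To obtain a map at stage $1$, take a $1$-model and apply Lemma~\ref{lem:two} to the zero map and the norm $\|\cdot\|_{1,\Lambda_1}$, with $\eta$ larger than the diameter of $K_1$. We now pass from stage $j$ to stage $j+1$ by finitely many $j$-steps. Each step can be given any sufficiently small size, so we always take at most half the preceding size.

\textbf{(1) Choosing the next model.} By compactness and \eqref{eq:sep}, we can choose $\eta$ so small that, for points of $\Omega_j$, the inequality
\[
|\Psi F_j(x,v)-\Psi F_j(y,w)|\le22j\eta
\]
implies both $\rho(x,y)<\delta_{j+1}$ and \eqref{eq:reg} for the pair $F_j(x,v)$, $F_j(y,w)$. Apply Lemma~\ref{lem:lift} with $\varepsilon$ so small that $H=F_j[\phi']$ satisfies $|\Psi H-\Psi F_j[\phi_j]|\le\eta$. This fixes the $(j+1)$-model, and with it $\Lambda_{j+1}$.

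If $x\in X_j$ and $\rho(x,y)\le\delta_{j+1}$, then $x,y\in X'_{j+1}$. So Lemma~\ref{lem:ladder} gives
\begin{equation}\label{eq:old}
\|\Delta(H\circ f)\|_{j,\Lambda}\le\Lambda^{-1}\|\Delta H\|_{j,\Lambda}\qquad\text{for all }\Lambda\ge1 .
\end{equation}
A pair with $|\Delta(\Psi F_j[\phi_j])|\le20j\eta$ has $|\Delta(\Psi H)|\le22j\eta$. Hence (S1) holds, and (S2) follows from \eqref{eq:old} and \eqref{eq:reg} by the computation \eqref{eq:ratio} with $k=j$. Thus $\Psi F_j[\phi_j]\to\Psi H$ is a $j$-step.

\textbf{(2) Increasing the contraction.} Choose $\Lambda_j=\lambda_0\le\dots\le\lambda_r=\Lambda_{j+1}$ with $(\lambda_{t+1}/\lambda_t)^L\le2$, where $L$ is the top index of the ladder $F_j$. Each of the norms $2^ts\|\cdot\|_{j,\lambda_t}$, $1\le t\le r$, lies between $2$ and $4$ times the preceding one. By \eqref{eq:old}, they all satisfy (c) with $k=j$. We apply Lemma~\ref{lem:step} $r$ times with $i=k=j$. The result is a map $\Psi H$, where the new $\Psi$ is $j$-regular for a multiple $\|\cdot\|_*$ of $\|\cdot\|_{j,\Lambda_{j+1}}$.

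\textbf{(3) Adding the new coordinates.} Put $H^+=F_{j+1}[\phi_{j+1}]$, so that $\pi H^+=H$. On $\R^{N_{j+1}}$ consider the weighted norms
\[
\|u\|^{(t)}=\max\bigl(2^{t+1}\|\pi u\|_*,\ 4^t\kappa\|u\|_{j+1,\Lambda_{j+1}}\bigr),\qquad t\ge0,
\]
where $\kappa>0$. They all satisfy (c) for $H^+$ with $k=j+1$. For the first term this is \eqref{eq:old}, and for the second it is Lemma~\ref{lem:ladder} for the $(j+1)$-model.

Apply Lemma~\ref{lem:step} with $i=j$ and $k=j+1$. First fix a sufficiently small $\eta$, and then choose $\kappa$ so small that $\|\cdot\|^{(0)}$ satisfies (b). We obtain a map $\Psi H^+$, where the new $\Psi$ is $(j+1)$-regular for $\|\cdot\|^{(0)}$.

\textbf{(4) Letting the new coordinates dominate.} We have $2\|\cdot\|^{(t)}\le\|\cdot\|^{(t+1)}\le4\|\cdot\|^{(t)}$. So Lemma~\ref{lem:step} with $i=k=j+1$ takes us through these norms one at a time. For large $t$ the norm $\|\cdot\|^{(t)}$ equals its second term, and we have reached stage $j+1$.

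This completes the induction. By Lemma~\ref{lem:limit} we obtain an embedding $\psi\colon X\to\R^m$. Put $Z=\psi(X)$ and $g_0=\psi f\psi^{-1}\colon Z\to Z$. Then, for every $z\in Z$,
\begin{equation}\label{eq:flat}
|g_0(z')-g_0(z)|=o(|z'-z|)\qquad\text{as }z'\to z\text{ in }Z .
\end{equation}

\subsection{Extension to $\R^m$}

We use Whitney's construction. Take a locally finite smooth partition of unity $(\beta_i)$ on $\R^m\setminus Z$, with $\beta_i$ supported in the ball of radius $\operatorname{dist}(u_i,Z)/2$ about some point $u_i$. Let $z_i\in Z$ be nearest to $u_i$. Put $g=g_0$ on $Z$ and $g=\sum_i\beta_i\,g_0(z_i)$ elsewhere.

The map $g$ is smooth off $Z$. If $\beta_i(u)\ne0$ and $z\in Z$, then $|z_i-u|\le3\operatorname{dist}(u,Z)$, and so $|z_i-z|\le4|u-z|$. By \eqref{eq:flat}, $|g(u)-g(z)|=o(|u-z|)$ as $u\to z$. Hence $g$ is differentiable and $Dg=0$ on $Z$. This proves Theorem~\ref{thm:main}. \qed

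\section{Sharpness: proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $\Z_2$ denote the $2$-adic integers.

\subsection{The dimension of the target}

By the van Kampen--Flores theorem, some compact $n$-dimensional polyhedron $K$ does not embed in $\R^{2n}$. The homeomorphism $(x,o)\mapsto(x,o+1)$ of $K\times\Z_2$ proves (a).

\subsection{Maps that are not light}

Let $C$ be a Cantor set and let $h\colon C\to C\times[0,1]$ be a continuous surjection. On the one-dimensional space $X=C\times[0,1]\times\Z_2$ put
\[
f(c,t,o)=(h(c),o+1).
\]
This map has no periodic point, and the preimage of every point contains an arc. Suppose that it embeds in $\R^m$ with vanishing derivative, and identify $X$ with its image.

We use Eilenberg's inequality for Hausdorff measures \cite[2.10.25]{Fed}. It implies that if $f$ is Lipschitz on $A$ and $\mathcal H^{s+1}(A)=0$, then $\mathcal H^1(A\cap f^{-1}(z))=0$ for $\mathcal H^s$-almost every $z$. By Lemma~\ref{lem:nec}, $X$ is a countable union of sets on which $f$ is Lipschitz. Every fibre has positive $\mathcal H^1$ measure, so $\mathcal H^{s+1}(X)=0$ implies $\mathcal H^s(X)=0$. Descending from $\mathcal H^{m+1}(X)=0$ gives $\mathcal H^1(X)=0$, which is false. This proves (b).

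\subsection{Infinite dimension}

Let $C_i=\Z/2^i\Z$ act on the sphere $S^{2k_i-1}\subset\mathbb C^{k_i}$ by multiplication by roots of unity. Following \cite{DL}, consider
\[
X=\prod_{i\ge1}S^{2k_i-1},\qquad G=\prod_{i\ge1}C_i,
\]
and let $f$ be the action of $(1,1,\dots)\in G$. This is an isometry of a product metric, and it has no periodic point. Theorem~B of \cite{DL} shows that, for suitable $k_i$, any finitely many continuous functions on $X$ take finitely many values on some orbit. We need a version for infinitely many functions at once.

\begin{lemma}\label{lem:BU}
The integers $k_i$ can be chosen so that, for every sequence of continuous functions $h_j\colon X\to\R$, there is $x\in X$ such that each $h_j$ takes only finitely many values on $Gx$.
\end{lemma}

\begin{proof}
\textbf{(1) Euler classes.} Let $\Gamma$ be a finite group, $E$ a finite $\Gamma$-complex and $W$ a real representation. Consider the equivariant stable cohomotopy group
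\[
\pi_\Gamma^W(E)=\varinjlim_V\,[S^V\wedge E_+,S^{V\oplus W}]^\Gamma .
\]
The Euler class $e(E,W)\in\pi_\Gamma^W(E)$ is represented by the map sending $E$ to $0\in S^W$. It is natural in $E$, and it has the following properties.
\begin{itemize}
\item[(E1)] If there is a $\Gamma$-map $E\to W\setminus\{0\}$, then $e(E,W)=0$.
\item[(E2)] If a normal subgroup $\Gamma_0$ acts trivially on $E$, then passing to $\Gamma_0$-fixed points is a homomorphism $\pi_\Gamma^W(E)\to\pi_{\Gamma/\Gamma_0}^{W^{\Gamma_0}}(E)$ that preserves Euler classes.
\item[(E3)] If $\Gamma$ is a $2$-group and $e(E,W)$ is not divisible by $2$, then $e(E\times E',W)$ is not divisible by $2$ for some finite free $\Gamma$-complex $E'$.
\end{itemize}
Properties (E1) and (E2) follow directly from the definition.

For (E3) we use the Segal conjecture, proved by Carlsson \cite{Car}, in the form given in \cite{AHJM}. Let $J$ be the augmentation ideal of the Burnside ring $A(\Gamma)$, and let $E\Gamma$ be a contractible free $\Gamma$-complex with finite skeleta $E\Gamma^{(t)}$. Then pullback is an isomorphism of pro-groups
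\[
\{\pi_\Gamma^W(E)/J^k\}_k\longrightarrow\{\pi_\Gamma^W(E\times E\Gamma^{(t)})/J^k\}_{k,t}.
\]
For a $2$-group, $J^k\subset2A(\Gamma)$ when $k$ is large. Hence the quotient map $\pi_\Gamma^W(E)\to\pi_\Gamma^W(E)/2$ factors through the pullback to $E\times E\Gamma^{(t)}$ for some $t$. This gives (E3).

\textbf{(2) Choice of the spheres.} Put $G_r=C_1\times\dots\times C_r$ and $E_r=\prod_{i\le r}S^{2k_i-1}$. For $j\le r$, let $W_{r,j}$ be the representation of $G_r$ on the real functions on $G_r$ that have mean zero on every coset of $C_j\times\dots\times C_r$. Put $W_r=\bigoplus_{j\le r}W_{r,j}$. Then $W_r^{C_r}=W_{r-1}$.

We choose the $k_r$ inductively so that $e(E_r,W_r)$ is not divisible by $2$. For $r=0$ this class is $1\in\Z$. For the inductive step, let $C_r$ act trivially on $E_{r-1}$. By (E2), $e(E_{r-1},W_r)$ is not divisible by $2$. By (E3), neither is $e(E_{r-1}\times E',W_r)$ for some finite free $G_r$-complex $E'$. If $2k_r-1>\dim E'$, then a $G_r$-map $E'\to S^{2k_r-1}$ can be built cell by cell. Pulling back along the resulting map $E_{r-1}\times E'\to E_r$ shows that $e(E_r,W_r)$ is not divisible by $2$.

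\textbf{(3) Passing to the limit.} Embed $E_r$ in $X$ by fixing the remaining coordinates. For $x\in E_r$ and $j\le r$, project the function $\gamma\mapsto h_j(\gamma x)$ on $G_r$ orthogonally onto $W_{r,j}$. This defines a $G_r$-map $E_r\to W_r$, which by (E1) has a zero $x_r$. For every $j\le r$, the function $\gamma\mapsto h_j(\gamma x_r)$ on $G_r$ is then constant on the cosets of $C_j\times\dots\times C_r$.

Let $x$ be a limit point of $(x_r)$. By continuity, and since $\bigcup_rG_r$ is dense in $G$, the function $\gamma\mapsto h_j(\gamma x)$ on $G$ is constant on the cosets of $\prod_{i\ge j}C_i$. This subgroup has finite index.
\end{proof}

Take the $k_i$ of Lemma~\ref{lem:BU}, and suppose that $(X_j)$ is an exhaustion of $(X,f)$ by nonempty closed sets. Apply the lemma to $h_j=\rho(\cdot,X_j)$. The sets
\[
Gx\setminus X_j=Gx\cap\{h_j>0\}
\]
are then compact, and they decrease. They are nonempty, because $Gx$ contains an infinite minimal set. So some point lies in no $X_j$, a contradiction. Thus $(X,f)$ is not exhaustible, and (c) follows from Lemma~\ref{lem:nec}. \qed

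\end{document}
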